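\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{$\Zt$ permutation gauging from double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

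\begin{abstract}
We give a short construction of the (unitary) $\Zt$ permutation gauging of a (unitary) modular category $\CC$ and compute its modular data, reproving the main results of Liu and Ruan. A morphism of the crossed extension is a planar tangle together with a $\CC$-coloured ribbon graph in the double cover branched along it. Associativity, duality and the $\Zt$ action are built into this definition. The proof then rests on two local identities: a surgery formula for two parallel strands and a rotation formula for a crossing.
\end{abstract}
\maketitle

\section{Introduction}

If every unitary modular category comes from a conformal field theory, then each general construction of such theories must have a categorical version. The $\Zt$ permutation orbifold is a basic test. Its modular data were found in \cite{Bantay98,BHS98,KLX05}. The categorical version, permutation gauging, asks for a $\Zt$-crossed braided extension $\DD$ of $\CC\bt\CC$ in which the group exchanges the two factors, and then passes to the equivariantization $\DD^{\Zt}$ \cite{CGPW16}.

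There are three earlier approaches. The obstruction theory of \cite{ENO10} shows that an extension exists \cite{EJP19,GJ19}, but it does not by itself give a spherical structure or the modular data. Barmeier and Schweigert \cite{BS11} pull back the modular functor of $\CC$ along covers, work out the structure morphisms, and then check rigidity. Liu and Ruan \cite{LR24}, building on \cite{LX19}, construct a spherical (unitary) extension and determine the modular data for every $\CC$. They define operators on configuration spaces, relate them to a Fourier transform, verify the relations of a braided shaded planar algebra, and remove the shading. These operators are extended to several intervals in \cite{LR26}.

In this paper we draw the diagrams of $\DD$ directly in a branched cover. This gives a new proof of \cite[Thm.~1.1]{LR24}. The notation is fixed in Section \ref{sec:background}.

\begin{Thm}\label{thm:extension}
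Let $\CC$ be a (unitary) modular category. The category $\DD$ of Definition \ref{def:D} is a $\Zt$-graded (unitary) spherical fusion category with a (unitary) $\Zt$-crossed braiding. Its even part is braided equivalent to $\CC\bt\CC$, on which the action $\rho$ is the flip $X\bt Y\mapsto Y\bt X$. There is a linear equivalence $V\mapsto\hat V$ from $\CC$ to the odd part, so $\hat V$ is simple if and only if $V$ is. Moreover
\begin{itemize}
\item $\hat V\hat W\cong\hat W\hat V\cong\bigoplus_{X\in\Irr(\CC)}XV\bt\bar XW$,
\item $(X\bt Y)\hat V\cong\hat V(X\bt Y)\cong\widehat{VXY}$,
\item $\rho(\hat V)\cong\hat V$ and $d_{\hat V}=\delta d_V$.
\end{itemize}
\end{Thm}

The extension is generated over $\CC\bt\CC$ by $\tau=\hat1$. We let the $\tau$-strands of a diagram be the branch locus of a double cover, and we let ribbon graphs of $\CC$ move freely in that cover. Table \ref{tab:dictionary} gives the resulting form of the twisted/untwisted correspondence.

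\begin{table}[h]
\centering
\begin{tabular}{c|c}
Twisted category $\DD$ & Skein theory of $\CC$ in the cover\\ \hline
$X\bt Y$ & a point coloured $X$ on one sheet and $Y$ on the other\\
$\tau$ & a branch point\\
the action $\rho$ & the deck transformation\\
$\tau\tau\cong\bigoplus_X X\bt\bar X$ & surgery along the lift of a flat band\\
a crossing of $\tau$-strands & surgery along the lift of a half-twisted band\\
$\Hom_\DD(1,\tau^{2n})$ & the skein module of a handlebody of genus $n-1$
\end{tabular}
\caption{Downstairs and upstairs}\label{tab:dictionary}
\end{table}

Three features make the proof short. First, diagrams compose by gluing, so there is no pentagon, no duality axiom and no shading to deal with. Second, we evaluate only planar diagrams. Their covers are connected sums of copies of $S^1\times S^2$, whose skein modules are spanned by the empty graph, so neither Kirby's theorem nor a signature correction is needed. Third, the branch locus carries no colour, and a graph can always be pushed away from a local move. Hence each relation has to be tested only with the empty graph. What remains to be calculated is Proposition \ref{prop:surgery} and Lemma \ref{lem:rotation}.

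The same pictures give the modular data, that is, \cite[Thms.~1.3 and 7.1]{LR24}. The simple objects of $\DD^{\Zt}$ are $(XY)$ for unordered pairs $X\neq Y$, together with $(X,\pm)$ and $(\hat X,\pm)$, where $X,Y\in\Irr(\CC)$.

\begin{Thm}\label{thm:data}
The category $\DD^{\Zt}$ is (unitary) modular. Its twists are
\[
\theta_{(XY)}=\theta_X\theta_Y,\qquad \theta_{(X,\eps)}=\theta_X^2,\qquad \theta_{(\hat X,\eps)}=\eps\,\eta^{1/2}\theta_X^{1/2}.
\]
Its unnormalized $S$-matrix $S^{eq}$ is symmetric and invertible, with entries
\begin{align*}
S^{eq}_{(XY),(ZW)}&=2(S'_{X,Z}S'_{Y,W}+S'_{X,W}S'_{Y,Z}),&
S^{eq}_{(XY),(\hat Z,\eps)}&=0,\\
S^{eq}_{(XY),(Z,\eps)}&=2S'_{X,Z}S'_{Y,Z},&
S^{eq}_{(X,\eps_1),(\hat Y,\eps_2)}&=\eps_1\delta S'_{X,Y},\\
S^{eq}_{(X,\eps_1),(Y,\eps_2)}&=(S'_{X,Y})^2,&
S^{eq}_{(\hat X,\eps_1),(\hat Y,\eps_2)}&=\eps_1\eps_2\eta^{-1}\theta_X^{1/2}\theta_Y^{1/2}(S'T^2S')_{X,Y}.
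\end{align*}
\end{Thm}

The factor $\delta$ agrees with \cite[Thm.~7.1]{LR24}. The $\delta^2$ in the introduction of that paper is a misprint, since for $X=Y=1$ and $\eps_1=+$ the entry is $d_{\hat1}$.

The ingredients of the proof are not new. The description of permutation defects by branched covers comes from conformal field theory; it underlies \cite{BS11} and the physics of bilayers \cite{BJQ13,FS13}. Defining a theory from the values of its closed diagrams is the universal construction of \cite{BHMV95}. The use of the Kirby colour in skein modules goes back to Lickorish and Roberts \cite{Lickorish97,Roberts94}, and the passage from bands to surgery is due to Montesinos \cite{Montesinos75}. Our argument for the third Reidemeister move is Kauffman's \cite{Kauffman87}. The eigenvalues of the crossing, including their normalization by $\eta^{1/2}$, appear in \cite{LR24}. Our contribution is to combine these into a definition of $\DD$ for which almost nothing needs checking. No result of \cite{BS11,EJP19,ENO10,GJ19,LR24,LR26,LX19} is used.

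Section \ref{sec:background} collects standard facts. Section \ref{sec:calculus} defines $\DD$ and proves the two local identities. Sections \ref{sec:extension} and \ref{sec:equiv} prove Theorems \ref{thm:extension} and \ref{thm:data}. Section \ref{sec:applications} derives the braid relations stated in \cite[Thm.~1.2]{LR24} and the last line of Table \ref{tab:dictionary}.

\section{Some background}\label{sec:background}

\subsection{Preliminaries of modular categories}
We work over $\mathbb C$ and take $\CC$ strictly pivotal. We write tensor products by juxtaposition and read diagrams from bottom to top. A positive crossing is one that depicts the braiding $c$. A band has a positive half twist if its edges make a positive crossing, and two such half twists depict the twist $\theta$.

\subsubsection{Notations}
\begin{itemize}
\item $\bar X$ is the dual of $X$, and $d_X$ is its dimension.
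\item $\delta$ is a square root of $\mu=\sum_{X\in\Irr(\CC)}d_X^2$, positive if $\CC$ is unitary.
\item $\Omega=\sum_X d_XX$ is the Kirby colour, and $\Omega(K)$ is a framed knot $K$ with this colour. It does not depend on an orientation of $K$.
\item $p^\pm=\sum_X\theta_X^{\pm1}d_X^2$ and $\eta=p^+/\delta$. Since $p^+p^-=\mu$, we have $\eta^{-1}=p^-/\delta$.
\item We fix square roots $\zeta=\eta^{1/2}$ and $\theta_X^{1/2}$. In the unitary case they have modulus one.
\item $T=\operatorname{diag}(\theta_X)$, and $S'$ is the unnormalized $S$-matrix in the convention of \cite[Sec.~3.1]{BK01}:
\begin{equation}\label{eq:S}
S'_{X,Y}=\tr\big((c_{Y,X}c_{X,Y})^{-1}\big)=\theta_X^{-1}\theta_Y^{-1}\tr(\theta_{\bar XY}).
\end{equation}
The second equality holds in any ribbon fusion category.
\end{itemize}

\subsubsection{Graphic calculus identities}
We use three standard properties of $\Omega$ \cite[Sec.~3.1]{BK01}, \cite[Ch.~II]{Turaev10}.
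\begin{itemize}
\item \emph{Handle slide.} Any strand can be slid over an $\Omega$-coloured knot.
\item \emph{Cutting.} A $0$-framed $\Omega$-coloured meridian of a strand with simple colour $X$ acts by $\mu$ if $X=1$ and by $0$ otherwise.
\item \emph{Twist.} The same meridian with framing $+1$ acts by $p^+\theta_X^{-1}$.
\end{itemize}
If $\CC$ is unitary, the adjoint of a ribbon graph is obtained by reflecting it in a horizontal plane, reversing its arrows and taking adjoints of its coupons.

\subsection{Preliminaries of gauging}
Let $\DD$ be a $\Zt$-graded spherical fusion category, and write $|a|$ for the degree of $a$. Let $\rho$ be a strict pivotal monoidal involution preserving the degree. A \emph{crossed braiding} is a natural isomorphism $c_{a,b}\colon ab\to\rho^{|a|}(b)a$ such that
\begin{equation}\label{eq:crossed}
\rho(c_{a,b})=c_{\rho a,\rho b},\quad
c_{a,bb'}=(\Id\otimes c_{a,b'})(c_{a,b}\otimes\Id),\quad
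c_{aa',b}=(c_{a,\rho^{|a'|}b}\otimes\Id)(\Id\otimes c_{a',b}).
\end{equation}
The following facts are standard \cite{Kirillov04}, \cite[Sec.~4]{DGNO}, \cite{CGPW16}. The equivariantization $\DD^{\Zt}$ consists of pairs $(a,u_a)$, where $u_a\colon\rho(a)\to a$ and $u_a\rho(u_a)=\Id$. It is a ribbon fusion category whose traces are those of $\DD$, and it is unitary if $\DD$, $\rho$ and $c$ are. Its braiding is $c_{a,b}$ for even $a$ and $(u_b\otimes\Id)c_{a,b}$ for odd $a$. A free orbit of simple objects of $\DD$ gives one simple object of $\DD^{\Zt}$. A fixed simple object gives two, which differ by the sign of $u_a$.

\subsection{Preliminaries of skein modules}
Let $N$ be a compact oriented $3$-manifold, possibly with coloured framed points on its boundary. The skein module $\Sk(N)$ is spanned by the $\CC$-coloured ribbon graphs in $N$ that end at these points. The relations are isotopy and all linear relations that the graphic calculus of $\CC$ gives inside an embedded ball. By the Reshetikhin--Turaev evaluation \cite[Ch.~I]{Turaev10}, the skein module of a ball is a morphism space of $\CC$, and $\Sk(S^3)=\mathbb C$. By general position, removing an open ball from the interior of $N$ does not change $\Sk(N)$. The next lemma is well known.

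\begin{lem}\label{lem:skein}
\begin{enumerate}
\item If $N'$ is obtained from $N$ by surgery on a framed knot $K$, then $\Gamma\mapsto\Gamma\cup\Omega(K)$, for $\Gamma$ outside the surgery torus, defines a linear map $\Sk(N')\to\Sk(N)$.
\item Given disjoint spheres in the interior of $N$, the graphs that miss them span $\Sk(N)$.
\item If $M$ is $S^3\sqcup S^3$ or $\#^g(S^1\times S^2)$ with $g\ge0$, then the empty graph $\emptyset$ is a basis of $\Sk(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Graphs and skein relations in $N'$ can be pushed off the core of the new solid torus. An isotopy of a strand across that core is a handle slide over $K$.

(2) Fuse the strands that cross a sphere into a single strand with simple colour $X$. A meridian of this strand in the sphere also bounds the complementary disc, which misses the graph. Colouring the meridian by $\Omega$ therefore multiplies the graph by $\mu\ne0$. By the cutting property the graph vanishes unless $X=1$, and then the strand can be erased.

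(3) The first case is clear. In the second, cutting along $g$ spheres leaves a punctured $S^3$, so $\emptyset$ spans by (2). The manifold is surgery on a $0$-framed unlink, so (1) gives a map to $\Sk(S^3)$ that sends $\emptyset$ to $\mu^g\neq0$.
\end{proof}

In case (3) we define the number $\langle\Gamma\rangle$ by $\Gamma=\langle\Gamma\rangle\,\emptyset$. It is plainly invariant under orientation preserving diffeomorphisms.

\subsection{Preliminaries of branched covers}
We draw in a cube, and call the vertical square halfway between its front and back faces the \emph{middle plane}. A \emph{tangle} $L$ is unoriented and unframed, and ends where the middle plane meets the top and bottom faces. It is \emph{planar} if it lies in the middle plane.

Let $N_L$ be the double cover of the cube branched along $L$, with the sheets over the front face numbered $1$ and $2$. It is unique up to a unique isomorphism, so these covers glue canonically when cubes are stacked or placed side by side. Over a point that is not hidden behind $L$, we number the sheets by moving straight to the front face. A path that passes behind a strand of $L$ changes its sheet number. If $L$ has no ends, we place the cube in $S^3$, extend the middle plane to a sphere, and write $M_L\supset N_L$ for the cover of $S^3$.

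The cover of a ball branched along a trivial tangle of $n\geq1$ arcs is a handlebody of genus $n-1$. The cover branched along an unknotted circle is $S^2\times[0,1]$. Hence for a planar link $L$ with $k$ components, $M_L$ is $\#^{k-1}(S^1\times S^2)$ if $k\ge1$ and $S^3\sqcup S^3$ if $k=0$.

Let $\beta$ be a band that meets $L$ exactly in two opposite sides. The \emph{band move} replaces these sides by the other two and gives a tangle $L^\beta$. The preimage $\tilde\beta\subset N_L$ consists of two copies of $\beta$ glued along the first two sides. It is an annulus, which we regard as a framed knot.

\begin{lem}[Montesinos \cite{Montesinos75}]\label{lem:band}
The cover $N_{L^\beta}$ is obtained from $N_L$ by surgery on $\tilde\beta$. Adding a half twist to $\beta$ adds a full twist of the same sign to $\tilde\beta$.
\end{lem}
\begin{proof}
The two covers agree outside the preimage of a ball around $\beta$. In $N_L$ this preimage is a solid torus around $\tilde\beta$. In $N_{L^\beta}$ it is a solid torus whose meridian disc lifts the disc separating the two new arcs. That disc is perpendicular to $\beta$ along the core of $\beta$, so the boundary of its lift is the framing curve of $\tilde\beta$. Finally, a half twist of $\beta$ lifts to a half twist on each sheet.
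\end{proof}

\section{Graphic calculus in the double cover}\label{sec:calculus}

\subsection{Diagrams}
A \emph{word} is a finite sequence of letters $\tau$ and $X\bt Y$, where $X,Y$ are objects of $\CC$. Its degree is the number of letters $\tau$ modulo $2$. We place a word along the middle line of a horizontal face. A letter $\tau$ marks a branch point. A letter $X\bt Y$ marks the two points above its position, coloured $X$ on sheet $1$ and $Y$ on sheet $2$, directed upward and with the blackboard framing.

A \emph{diagram} from a word $a$ to a word $b$ is a pair $(L,\Gamma)$. Here $L$ is a tangle ending at the letters $\tau$, and $\Gamma\in\Sk(N_L)$ ends at the coloured points. The diagram is \emph{planar} if $L$ is. There is no condition on $\Gamma$: it may be knotted, and it may cross the branch locus.

Let $\PP$ be the category whose objects are words and whose morphisms are linear combinations of planar diagrams. We take these to be linear in $\Gamma$, and we identify diagrams related by a lifted isotopy of the cube that preserves the middle plane. Stacking and juxtaposition make $\PP$ strict monoidal. It is pivotal, with $\bar\tau=\tau$ and $\overline{X\bt Y}=\bar X\bt\bar Y$. The duality morphisms are the planar cups and caps, which for a letter $X\bt Y$ are lifted to both sheets. The deck transformation defines a strict pivotal monoidal involution $\rho$ with $\rho(\tau)=\tau$ and $\rho(X\bt Y)=Y\bt X$.

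For a closed planar diagram in which $L$ has $k$ components, put
\[
\Phi(L,\Gamma)=\delta^{k}\langle\Gamma\rangle,
\]
where $\langle\Gamma\rangle$ is computed in $M_L$. This number is invariant under $\rho$ and under isotopies of $S^3$ that preserve the middle sphere. In particular, the left and right closures of an endomorphism have the same value. We write $\tr$ for this common value.

\begin{defn}\label{def:D}
A morphism $f\colon a\to b$ of $\PP$ is \emph{negligible} if $\tr(gf)=0$ for all $g\colon b\to a$. The category $\DD$ is obtained from $\PP$ by setting the negligible morphisms to zero and adjoining finite direct sums. We put $\hat V=(V\bt1)\tau$.
\end{defn}

\begin{lem}[Locality]\label{lem:local}
Insert a negligible morphism $f$ into a small cube, centred on the middle plane, inside a larger planar diagram. The result is negligible, even if the rest of the graph passes in front of or behind the small cube.
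\end{lem}
\begin{proof}
Close up the larger diagram in any way. The complement of the small cube in $S^3$ is a ball that meets the middle sphere in a disc. So an isotopy of $S^3$ preserving that sphere turns the closed diagram into the closure of $gf$, where $g$ is the part lying in this ball. Its value is $\tr(gf)=0$.
\end{proof}

Thus the negligible morphisms form a tensor ideal. The category $\DD$ is pivotal and $\Zt$-graded, and it inherits $\rho$.

\begin{lem}\label{lem:hom}
\begin{enumerate}
\item A circle of $L$ with nothing near the disc that it bounds can be erased at the cost of a factor $\delta$. Every morphism of $\DD$ between words is a combination of planar diagrams in which $L$ has no circles.
\item The words without $\tau$ give a fully faithful pivotal monoidal functor $\CC\bt\CC\to\DD$.
\item The functor $V\mapsto\hat V$ is fully faithful and multiplies traces by $\delta$.
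\item A word with exactly one $\tau$ is isomorphic to $\hat V$, where $V$ is the tensor product of all its colours in any order.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $U$ be a small ball around the disc. Close up the diagram in any way and erase the circle. The equality $\Gamma=\langle\Gamma\rangle\emptyset$ then holds in the complement of the two balls over $U$, so it persists when the circle is put back. Hence the circle contributes only its factor $\delta$ to $\Phi$.

In a general planar diagram, choose an innermost circle and a ball $U$ around its disc. The preimage of $U$ is $S^2\times[0,1]$. By Lemma \ref{lem:skein}(2) we may assume that $\Gamma$ misses it. Erase the circle and repeat.

(2), (3) By (1), we may take $L$ to be empty in the first case and a vertical arc in the second. Then $N_L$ is two balls or one ball, respectively. Hence both functors are full. Closing up a diagram from $\CC\bt\CC$ gives one closed graph in each copy of $S^3$, so the first functor preserves traces. Closing up an endomorphism of $\hat V$ gives one circle of $L$ and the closure of the coupon in $M_L=S^3$, so the second multiplies traces by $\delta$. The trace pairings of $\CC\bt\CC$ and $\CC$ are nondegenerate, so both functors are faithful.

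(4) The cover of the horizontal face is a disc. A braid in this disc moves the coloured points, in any order, to sheet $1$ on the left of $\tau$. An identity coupon then merges them.
\end{proof}

In particular $\Hom_\DD(1,1)=\mathbb C$, the object $\tau\cong\hat 1$ is simple of dimension $\delta$, and $\DD$ is spherical with trace $\tr$.

\subsection{The surgery formula}
Let $e\colon\tau\tau\to\tau\tau$ be a cap followed by a cup. Let $\beta_n$ be the vertical band from the cap to the cup with $n$ positive half twists; see Figure \ref{fig:bands}. The band move along $\beta_0$ turns $e$ into two vertical strands. The band move along $\beta_1$ turns it into a positive crossing.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\fill[gray!35] (-0.15,0.58) rectangle (0.15,1.42);
\draw (-0.6,0) arc (180:0:0.6);
\draw (-0.6,2) arc (180:360:0.6);
\node at (0.5,1) {$\beta_0$};
\node at (0,-0.45) {$e$};
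\begin{scope}[xshift=3.6cm]
\draw (0.6,0) -- (-0.6,2);
\draw[white,line width=6pt] (-0.3,0.5) -- (0.3,1.5);
\draw (-0.6,0) -- (0.6,2);
\node at (0,-0.45) {$\kappa$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\fill[gray!35] (-0.12,0) rectangle (0.12,0.71);
\fill[gray!35] (-0.6,1.48) -- (0,1.6) -- (-0.6,1.72) -- cycle;
\fill[gray!35] (0.6,1.48) -- (0,1.6) -- (0.6,1.72) -- cycle;
\draw (-0.6,2) -- (-0.6,1.3) arc (180:360:0.6) -- (0.6,2);
\node at (0,1.12) {$\Delta$};
\node at (0.95,1.6) {$\beta'$};
\node at (0.42,0.25) {$X$};
\node at (0,-0.45) {$\kappa'w_X$};
\end{scope}
\end{tikzpicture}
\caption{Black curves are branch loci. The preimages of the grey bands carry the colours.}\label{fig:bands}
\end{figure}

For $X\in\Irr(\CC)$, let $e_X$ be the tangle $e$ with the annulus $\tilde\beta_0$ coloured by $X$, directed upward on sheet $1$. At half height this annulus runs up on sheet $1$ and down on sheet $2$. To make its framing standard there, insert a cancelling pair of half twists on sheet $2$, one just above that height and one just below. Cutting the diagram at that height gives
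\[
e_X=w_Xv_X,\qquad v_X\colon\tau\tau\to X\bt\bar X,\qquad w_X\colon X\bt\bar X\to\tau\tau .
\]
Put $P_X=\delta^{-1}d_Xe_X$. By Lemma \ref{lem:band}, for every integer $n$ we have
\begin{equation}\label{eq:sigma}
\sigma_n:=\sum_{X\in\Irr(\CC)}\theta_X^nP_X=\delta^{-1}\big(e,\Omega(\tilde\beta_n)\big).
\end{equation}

\begin{prop}\label{prop:surgery}
The $P_X$ are orthogonal idempotents with images $X\bt\bar X$, and $\sum_XP_X=\Id$. Hence $\tau\tau\cong\bigoplus_XX\bt\bar X$.
\end{prop}
\begin{proof}
The closure of $e$ is a single circle, and $\beta_0$ lies in one of the two discs that it bounds in the middle sphere. This disc lifts to a sphere in $S^3$. So $\tilde\beta_0$ is a $0$-framed unknot, and $\tr(e_X)=\delta d_X$. By Lemma \ref{lem:hom}(2), $v_Yw_X$ vanishes for $Y\ne X$, and $v_Xw_X$ is a scalar. Its trace is $\delta d_X$, so
\begin{equation}\label{eq:vw}
v_Xw_X=\delta d_X^{-1}\Id .
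\end{equation}
Thus the $P_X$ are orthogonal idempotents with the stated images, and $\tr(P_X)=d_X^2$.

It remains to show that $\tr(g\sigma_0)=\tr(g)$ for every planar diagram $g=(L,\Gamma)\colon\tau\tau\to\tau\tau$. Let $K$ be the closure of $L$. It is obtained from the closure of $Le$ by the band move along $\beta_0$. By \eqref{eq:sigma} and Lemmas \ref{lem:band} and \ref{lem:skein}(1), the number $\tr(g\sigma_0)$ depends only on the class of $\Gamma$ in $\Sk(M_K)$, and it does so linearly. The same is true of $\tr(g)$. Since $\emptyset$ spans $\Sk(M_K)$, we may assume that $\Gamma=\emptyset$.

After erasing circles, $g$ is then a multiple of $\Id$ or of $e$. In the first case, $\tr(\sigma_0)=\sum_Xd_X^2=\delta^2=\tr(\Id)$. In the second case, $e=\delta P_1$, so $e\sigma_0=e$.
\end{proof}

\subsection{Braiding structure}
We now allow $L$ to have crossings in its projection to the middle plane. Every crossing becomes positive after a rotation of the plane. This rotation is unique up to a half turn, and a half turn preserves $e$ and $\beta_1$. So a tangle $L$ with $m$ crossings arises canonically from a planar tangle $L_0$ by band moves along $m$ copies $\beta^1,\dots,\beta^m$ of $\beta_1$.

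\begin{defn}\label{def:resolution}
For an arbitrary diagram $(L,\Gamma)$, define a morphism of $\DD$ by
\[
[L,\Gamma]=(\zeta\delta)^{-m}\big(L_0,\ \Gamma\cup\Omega(\tilde\beta^1)\cup\dots\cup\Omega(\tilde\beta^m)\big).
\]
\end{defn}

By Lemmas \ref{lem:band} and \ref{lem:skein}(1), this is well defined for $\Gamma\in\Sk(N_L)$. In particular, $\Gamma$ may be isotoped freely in $N_L$. The assignment respects composition and tensor products. It commutes with $\rho$, because the deck transformation preserves each $\Omega(\tilde\beta^i)$. Let $\kappa$ and $\kappa'$ be the values of the positive and the negative crossing with the empty graph. Then $\kappa=\zeta^{-1}\sigma_1$, and $\kappa'$ is the rotation of $\kappa$ by a quarter turn.

\begin{lem}\label{lem:rotation}
We have $\kappa'=\zeta\sigma_{-1}=\kappa^{-1}$. A curl of sign $\pm1$ on a $\tau$-strand acts by $\zeta^{\pm1}$.
\end{lem}
\begin{proof}
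The morphism $\zeta\delta\kappa'$ consists of two vertical strands and the graph $\Omega(\tilde\beta')$, where $\beta'$ is a horizontal band between the strands with one positive half twist. Compose it with $w_X$, as in Figure \ref{fig:bands}.

The core of $\beta'$ and the lower part of the cup bound a half disc $\Delta$. The preimage of $\Delta$ is a disc bounded by the core of $\tilde\beta'$. The $X$-strand crosses this disc exactly once, over the lowest point of the cup. Without its half twist, $\beta'$ would lift to a collar of the disc. So $\tilde\beta'$ is a $(+1)$-framed meridian of the $X$-strand, and the twist property gives
\[
\kappa'w_X=(\zeta\delta)^{-1}p^+\theta_X^{-1}w_X=\zeta\theta_X^{-1}w_X .
\]
Proposition \ref{prop:surgery} now shows that $\kappa'=\zeta\sigma_{-1}$, which is the inverse of $\zeta^{-1}\sigma_1$.

A curl is a partial trace of $\kappa^{\pm1}$. Since $\tau$ is simple, it is the scalar $\delta^{-1}\tr(\kappa^{\pm1})=\zeta^{\mp1}p^\pm/\delta=\zeta^{\pm1}$.
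\end{proof}

Let $s(L)$ be the sum of the signs of those crossings at which a component of $L$ crosses itself.

\begin{prop}\label{prop:isotopy}
The morphism $\zeta^{-s(L)}[L,\Gamma]$ is invariant under isotopies of the cube that fix its boundary, where $\Gamma$ is carried by the lifted isotopy.
\end{prop}
\begin{proof}
It suffices to treat a Reidemeister move inside a small cube $U$. The tangle in $U$ is trivial, so the preimage of $U$ is a handlebody. We can push $\Gamma$ off a spine of this handlebody, and hence off the handlebody itself. The lifted isotopy then fixes $\Gamma$. By Lemma \ref{lem:local}, we need only check the move inside $U$ with the empty graph.

For the first and second moves this is Lemma \ref{lem:rotation}. These two moves therefore hold with arbitrary graphs.

In the third move, the front strand passes over a crossing of the other two. By Definition \ref{def:resolution}, we may replace that crossing by $(\zeta\delta)^{-1}(e,\Omega(\tilde\beta_1))$ on both sides. The front strand now passes over $e$ by at most two moves of the second type. This isotopy can be performed in front of the band. It then fixes $\beta_1$, and so it carries $\Omega(\tilde\beta_1)$ to $\Omega(\tilde\beta_1)$.
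\end{proof}

\section{The $\Zt$ permutation extension}\label{sec:extension}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
\emph{Fusion rules.} Lemma \ref{lem:hom}(4) gives
\[
(X\bt Y)\hat V\cong\hat V(X\bt Y)\cong\widehat{VXY},\qquad \rho(\hat V)=(1\bt V)\tau\cong\hat V .
\]
In particular, $\tau$ commutes with every letter up to isomorphism. So every word is isomorphic to $b\tau^n$ for some word $b$ without $\tau$. By Proposition \ref{prop:surgery}, it is then a direct sum of words with at most one $\tau$.

Lemma \ref{lem:hom} now shows that $\DD$ is semisimple, with even part $\CC\bt\CC$ and with odd part equivalent to $\CC$ through $V\mapsto\hat V$. It also gives $d_{\hat V}=\delta d_V$. We have already seen that $\DD$ is spherical, so it is a spherical fusion category. Finally,
\[
\hat V\hat W\cong(V\bt1)\tau(1\bt W)\tau\cong\tau\tau(V\bt W)\cong\bigoplus_XXV\bt\bar XW,
\]
and $\hat V\hat W\cong\widehat{VW}\tau\cong\hat W\hat V$. By its definition, $\rho$ restricts to the flip of $\CC\bt\CC$.

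\emph{Crossed braiding.} For words $a$ and $b$, take the positive braid in which $a$ passes in front of $b$. Let $L$ consist of the strands traced by the letters $\tau$, and let $\Gamma$ be the preimage of the other strands. A coloured strand of $a$ keeps its sheet number. A coloured strand of $b$ changes it once for each $\tau$ in $a$. We obtain a morphism
\[
c_{a,b}=[L,\Gamma]\colon ab\longrightarrow\rho^{|a|}(b)\,a .
\]
The two sides of each identity in \eqref{eq:crossed} are the same diagram. By Proposition \ref{prop:isotopy}, the opposite braid is inverse to $c_{a,b}$.

For naturality, put a planar diagram $f$ in a small cube and slide it through the crossing. If it lies on the $a$-strands, it stays in front and is unchanged. If it lies on the $b$-strands, it passes behind the $\tau$-strands of $a$ and becomes $\rho^{|a|}(f)$. We have $s(L)=0$ before and after, so Proposition \ref{prop:isotopy} gives naturality in both variables. On words without $\tau$, the morphism $c_{a,b}$ is the braiding of $\CC$ on each sheet, which is the braiding of $\CC\bt\CC$.

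\emph{Unitarity.} Suppose that $\CC$ is unitary. For a planar diagram $f$, define $f^\dagger$ by reflecting in a horizontal plane, reversing the arrows of the graph and taking adjoints of the coupons. Extend this antilinearly. This operation preserves skein relations and the empty graph, and $\delta$ is real, so $\Phi(f^\dagger)=\overline{\Phi(f)}$ for closed $f$. Hence $\dagger$ descends to $\DD$. It respects tensor products, commutes with $\rho$, and exchanges cups and caps.

The functors in Lemma \ref{lem:hom}(2),(3) preserve $\dagger$. The isomorphisms in Lemma \ref{lem:hom}(4) are unitary, being braids followed by identity coupons. We have $v_X=w_X^\dagger$, so by \eqref{eq:vw} the morphisms $(d_X/\delta)^{1/2}w_X$ are isometries, with orthogonal ranges $P_X$. The decomposition in the first step therefore writes every object as an orthogonal direct sum of simple objects. So $\dagger$ is positive definite, and $\DD$ is unitary.

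Each $c_{a,b}$ is a composite of crossings of two letters. If at most one of the letters is $\tau$, the crossing is a braid of coloured points in the cover, and so it is unitary. The remaining crossing $c_{\tau,\tau}=\zeta^{-1}\sum_X\theta_XP_X$ is unitary because $|\zeta|=|\theta_X|=1$.
\end{proof}

\section{Equivariantization theory}\label{sec:equiv}

Let $\vartheta_a\colon a\to\rho^{|a|}(a)$ be the positive curl, that is, the right partial trace of $c_{a,a}$. The twist of $(a,u_a)$ in $\DD^{\Zt}$ is $u_a\vartheta_a$ if $a$ is odd. If $a$ is even, it is $\vartheta_a$, which is the twist of $\CC\bt\CC$.

\begin{lem}\label{lem:twist}
For $X\in\Irr(\CC)$ we have $\rho(\vartheta_{\hat X})\vartheta_{\hat X}=\eta\,\theta_X\Id$.
\end{lem}
\begin{proof}
The left side consists of two positive curls of $\hat X$, so $s(L)=2$. It is isotopic to the diagram in which $L$ is vertical and the coloured ribbon is rotated rigidly about $L$ through $4\pi$. The cover is modelled on $z\mapsto z^2$, so this rotation lifts to a rigid rotation through $2\pi$, which is $\theta_X$. By Proposition \ref{prop:isotopy}, the value is $\zeta^2\theta_X$.
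\end{proof}

The simple objects of $\DD^{\Zt}$ are therefore the following:
\begin{itemize}
\item $(XY)=(X\bt Y)\oplus(Y\bt X)$ for $X\neq Y$, where $u$ exchanges the summands;
\item $(X,\eps)=(X\bt X,\ \eps\Id)$;
\item $(\hat X,\eps)=(\hat X,\ \eps\zeta\theta_X^{1/2}\vartheta_{\hat X}^{-1})$.
\end{itemize}
In the last case, the condition $u\rho(u)=\Id$ is Lemma \ref{lem:twist}.

\begin{proof}[Proof of Theorem \ref{thm:data}]
The twists can be read off from this list. The matrix $S^{eq}$ is symmetric because $\DD^{\Zt}$ is a ribbon category. We compute its entries from \eqref{eq:S}.

\emph{Two even objects.} Their braiding is that of the underlying objects of $\CC\bt\CC$, whose $S$-matrix is $S'\otimes S'$. Summing over the summands gives the three formulas in the left column.

\emph{An even and an odd object.} The double braiding of an even object $(a,u)$ with $(\hat Y,\eps_2)$ is $(u\otimes\Id)c_{\hat Y,a}c_{a,\hat Y}$. For $a=(XZ)$ it exchanges the two summands of $a\hat Y$, so its inverse has trace zero.

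For $a=(X,\eps_1)$, the trace of the inverse is $\eps_1$ times the value of the following closed planar diagram. The branch locus is one circle, which contributes $\delta$, and its cover is $S^3$. One lift of a parallel of this circle is coloured $Y$. The whole preimage of a meridian, which encircles both the circle and the parallel, is coloured $X$. Upstairs these curves are again a parallel and a meridian of the unknotted branch curve. Both have framing zero, since the discs that they bound downstairs lift to discs. They form a negative Hopf link, as they do downstairs. So the entry is $\eps_1\delta S'_{X,Y}$.

\emph{Two odd objects.} The product of the dual of $(\hat X,\eps_1)$ with $(\hat Y,\eps_2)$ is even, so its twist is computed in $\CC\bt\CC$. By Theorem \ref{thm:extension}, its underlying object is $\bigoplus_WW\bar X\bt\bar WY$. By \eqref{eq:S}, the trace of its twist is
\[
\sum_W\tr(\theta_{W\bar X})\tr(\theta_{\bar WY})=\theta_X\theta_Y\sum_WS'_{X,W}\theta_W^2S'_{W,Y}=\theta_X\theta_Y(S'T^2S')_{X,Y}.
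\]
Dividing by the product $\eps_1\eps_2\eta\,\theta_X^{1/2}\theta_Y^{1/2}$ of the two twists gives the last formula.

\emph{Invertibility.} Use the basis consisting of the $(XY)$ and the vectors
\[
x^\pm_X=(X,+)\pm(X,-),\qquad y^\pm_X=(\hat X,+)\pm(\hat X,-).
\]
Identify $(XY)$ and $x_X^+$ with the monomials $XY$ and $X^2$. Then $S^{eq}$ acts on their span as $2\Sym^2(S')$. It exchanges the span of the $x^-_X$ with the span of the $y^+_X$, by the matrix $2\delta S'$ in each direction. It acts on the span of the $y^-_X$ by $2\eta^{-1}T^{1/2}S'T^2S'T^{1/2}$. All these blocks are invertible, so $\DD^{\Zt}$ is modular.
\end{proof}

\begin{rmk}
The Verlinde formula turns Theorem \ref{thm:data} into the fusion rules of $\DD^{\Zt}$. These were conjectured in \cite{EJP19} and are listed in \cite[Cor.~7.2]{LR24}.
\end{rmk}

\section{Some applications}\label{sec:applications}

Let $Z_0,\dots,Z_{2n-1}\in\Irr(\CC)$ and put $\gamma=\bigoplus_XX\bt\bar X$. The fusion rules give
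\[
H:=\Hom_\DD(1,\hat Z_0\cdots\hat Z_{2n-1})\cong\Hom_{\CC\bt\CC}\Big(1,\bigotimes_{i=1}^n\gamma\,(Z_{2i-2}\bt Z_{2i-1})\Big),
\]
which is the configuration space of \cite{LR24}. Put $a_k=(\hat Z_k,+)$. For $0\le k\le2n-2$, let $T_k$ be $\zeta^{-(-1)^k}$ times the inverse braiding of $\DD^{\Zt}$ in positions $k$ and $k+1$. It maps $H$ to the corresponding space with these two labels exchanged. These operators satisfy the relations stated in \cite[Thm.~1.2]{LR24}.

\begin{Cor}
We have $T_kT_l=T_lT_k$ for $|k-l|\ge2$, and
\begin{align*}
T_{k+1}T_kT_{k+1}&=\eta^{(-1)^k}T_kT_{k+1}T_k,\\
(T_{2n-2}\cdots T_1T_0)^{2n}&=\Big(\prod_k\theta_{Z_k}^{1/2}\Big)\Id,\\
(T_0T_1\cdots T_{2n-2}T_{2n-2}\cdots T_1T_0)^2&=\theta_{Z_0}^2\Id .
\end{align*}
\end{Cor}
\begin{proof}
The first two relations are the braid relations, rescaled. For the others, note that the scalars in $T_0,\dots,T_{2n-2}$ multiply to $\zeta^{-1}$. Put $a'=a_1\cdots a_{2n-1}$. The space $H$ is the direct sum of the two spaces $\Hom_{\DD^{\Zt}}((1,\pm),a_0a')$. Both objects $(1,\pm)$ have twist $1$, so $\theta_{a_0a'}$ acts trivially on $H$.

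It follows that the inverse full twist of the $2n$ strands acts by $\prod_k\theta_{a_k}=\zeta^{2n}\prod_k\theta_{Z_k}^{1/2}$. This is the third relation. On the two summands of $H$, the twist $\theta_{a'}$ acts as the twist of $\bar a_0\otimes(1,\pm)$, which is $\pm\theta_{a_0}$. So the inverse double braiding of $a_0$ with $a'$ acts by $\pm\theta_{a_0}^2=\pm\zeta^2\theta_{Z_0}$. This gives the fourth relation.
\end{proof}

Finally, the higher genus data of $\CC$ are directly visible in $\DD$.

\begin{prop}
Let $L$ consist of $n\geq1$ adjacent cups, so that $N_L$ is a handlebody of genus $n-1$. Then $\Gamma\mapsto(L,\Gamma)$ is an isomorphism $\Sk(N_L)\to\Hom_\DD(1,\tau^{2n})$.
\end{prop}
\begin{proof}
The manifold $N_L$ consists of two balls joined by $n$ one-handles, one over each cup. Fusing the strands in each handle shows that the map
\[
\bigoplus_{X_1,\dots,X_n}\Hom_{\CC\bt\CC}\Big(1,\bigotimes_iX_i\bt\bar X_i\Big)\longrightarrow\Sk(N_L),\qquad f\mapsto\Big(\bigotimes_iw_{X_i}\Big)f,
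\]
is surjective. Its composite with the map in question is bijective, by Proposition \ref{prop:surgery} and Lemma \ref{lem:hom}(2). Hence both maps are bijective.
\end{proof}

Under this isomorphism, a negative crossing of two adjacent strands is $(\zeta\delta)^{-1}$ times the insertion of an $\Omega$-coloured curve with framing $+1$ near the boundary. The curve lies over the segment that joins the two branch points. Up to a scalar, this is the usual skein action of a Dehn twist along that curve \cite{Roberts94}.

\end{document}
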